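\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SCL}{\operatorname{SCL}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{On Worst-Case Optimal Polynomial Intersection\\ via the Polynomial Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Optimal Polynomial Intersection} (OPI), one looks for a low-degree polynomial whose values land in as many prescribed lists as possible. Sun and Wootters proved that, over prime fields and at high enough rates, every instance has a solution that beats the \emph{semicircle law} of Decoded Quantum Interferometry. Their theorems hold for every MDS code, and are proved by Fourier analysis.

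We give a one-page algebraic proof of a stronger statement. For an MDS code of rate $R$ over a prime field and lists of density $\rho$, some codeword meets a $\min\{1,\rho+R\}-o(1)$ fraction of the lists, and some codeword meets all of them if $\rho+R>1$. An elementary comparison of parameters then yields all three main theorems of Sun and Wootters. For $\rho\sim1/2$, their thresholds $0.6225$ and $0.7496$ drop to $2/5$ and $1/2$.

The key step is an exchange argument, which produces a product of linear forms with a nonzero coefficient without computing that coefficient.
\end{abstract}

\section{Introduction}

A matrix $B\in\F_p^{m\times n}$, with $1\le n\le m$, is an \emph{MDS generator matrix} if every $n$ of its rows are linearly independent. Its \emph{rate} is $R=2\mu=n/m$. We study the following problem, which is OPI when $B$ is a Vandermonde matrix, that is, for Reed--Solomon codes.

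\begin{problem}[MDS Max-LINSAT]
Let $p$ be prime and let $B\in\F_p^{m\times n}$ be an MDS generator matrix. Given lists $S_1,\dots,S_m\subseteq\F_p$, maximize over $x\in\F_p^n$ the \emph{satisfaction ratio}
\[
s(x):=\frac1m\bigl|\{i:(Bx)_i\in S_i\}\bigr|.
\]
\end{problem}

For lists of density $\rho$, the analysis of Decoded Quantum Interferometry (DQI)~\cite{dqi} guarantees a solution with $s(x)\ge\SCL_\rho(\mu)-o(1)$. Here the \emph{semicircle law} is
\[
\SCL_\rho(\alpha):=\Bigl(\sqrt{\alpha(1-\rho)}+\sqrt{\rho(1-\alpha)}\Bigr)^2\quad\text{for }0\le\alpha\le1-\rho,
\]
and $\SCL_\rho(\alpha):=1$ for larger $\alpha$. Sun and Wootters~\cite{SW} showed that better solutions exist once the rate is large. They expand a DQI-like distribution past the dual distance, and bound the resulting sums over the dual code with tools from leakage-resilient secret sharing. The later improvements also estimate Fourier sums over the dual code (see Section~\ref{sec:related}).

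\begin{question}
Is there a direct reason why worst-case instances have solutions beyond the semicircle law?
\end{question}

\paragraph{Our contributions.}
\begin{itemize}
\item We give such a reason: a Cauchy--Davenport theorem for MDS codes, Theorem~\ref{thm:main}. Its proof occupies Section~\ref{sec:beyond} and uses only linear algebra, the product rule, and power sums over $\F_p$.
\item We deduce the main theorems of~\cite{SW} over their whole range of parameters. This step, in Section~\ref{sec:proofs}, only checks that their bounds never exceed $\min\{1,\rho+R\}$. No result of~\cite{SW} and no numerical computation is used.
\end{itemize}

\subsection{Main Results}

We say that $x$ \emph{violates} constraint $i$ if $(Bx)_i\notin S_i$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $p$ be prime, let $B\in\F_p^{m\times n}$ be an MDS generator matrix, and let $S_1,\dots,S_m\subseteq\F_p$ be nonempty. If $t\ge0$ is an integer and
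\begin{equation}\label{eq:hyp}
\sum_{i=1}^m\bigl(|S_i|-1\bigr)\ge(m-n-t)p-1,
\end{equation}
then some $x\in\F_p^n$ violates at most $t$ constraints.
\end{theorem}

For $m=n+1$ and $t=0$, this is the Cauchy--Davenport condition for a sumset to be all of $\F_p$. Intervals show that the $-1$ on the right of \eqref{eq:hyp} cannot be replaced by $-2$.

In asymptotic statements, $R\in(0,1]$ and $\rho\in(0,1)$ are fixed, $m,n\to\infty$ with $n/m=R$, and $B$ is any MDS generator matrix over any prime field.

\begin{corollary}\label{cor:asym}
If $|S_i|\ge(\rho-o(1))p$ for all $i$, then some $x$ has
\[
s(x)\ge\min\{1,\rho+R\}-o(1).
\]
If $\rho+R>1$ and $m$ is large enough, then some $x$ has $s(x)=1$.
\end{corollary}

Take $\rho=1/2$, so that $\SCL_{1/2}(\mu)=\frac12+\sqrt{\mu(1-\mu)}$. Corollary~\ref{cor:asym} beats this for $2/5<R<1$, and gives an asymptotically perfect solution for $R\ge1/2$. The corresponding ranges in~\cite{SW} are $0.6225\le R<1$ and $R\ge0.7496$.

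We now state the theorems of Sun and Wootters. Let $H$ be the binary entropy function with natural logarithms, and put $\sinc\rho:=\sin(\pi\rho)/(\pi\rho)$. For the balanced case they define
\begin{align*}
E(\mu,\delta)&:=(\mu+\delta)H\Bigl(\frac{\mu}{\mu+\delta}\Bigr)+(1-\mu-\delta)H\Bigl(\frac{\mu}{1-\mu-\delta}\Bigr)-H(2\mu),\\
F(\mu)&:=(1-2\mu)\log2+2\mu(4\mu-1)\log\frac2\pi,\\
G(\mu,\lambda)&:=(1-2\mu)\log2+H(2\mu)-(4\mu-1)H\Bigl(\frac{\lambda}{4\mu-1}\Bigr)-(2-4\mu)H\Bigl(\frac{2\mu-\lambda}{2-4\mu}\Bigr)+\lambda\log\frac2\pi.
\end{align*}
For general $\rho$, with $\beta:=|1-2\rho|/\sqrt{\rho(1-\rho)}$, they define
\begin{align*}
E_\rho(\mu,\delta)&:=2\mu\log2-H(\mu+\delta)+\max_\gamma\Bigl\{\gamma\log\frac\beta2+2\mu H\Bigl(\frac\gamma{2\mu}\Bigr)+(1-2\mu)H\Bigl(\frac{\delta-\gamma/2}{1-2\mu}\Bigr)\Bigr\},\\
F_\rho(\mu)&:=(2\mu-1)\log\rho+\mu\log\frac\rho{1-\rho}+2\mu(4\mu-1)\log\sinc\rho.
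\end{align*}
The maximum is over those $\gamma$ for which both arguments of $H$ lie in $[0,1]$, and $0\log0=0$.

\begin{theorem}[Sun and Wootters {\cite[Theorems 1.4, 1.5 and 1.8]{SW}}]\label{thm:SW}
Let $\delta\in[0,1-\rho-\mu]$. In each of the following cases, some $x$ has $s(x)\ge\SCL_\rho(\mu+\delta)-o(1)$.
\begin{enumerate}
\item[(a)] $|S_i|/p\sim\rho=1/2$ and $E(\mu,\delta)+F(\mu)<0$.
\item[(b)] $|S_i|/p\sim\rho=1/2$ and $E(\mu,\delta)+G(\mu,\lambda)<0$ for some $\lambda\in[\max\{0,6\mu-2\},4\mu-1]$.
\item[(c)] $|S_i|=\rho p$ and $E_\rho(\mu,\delta)+F_\rho(\mu)<0$.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}

Consider $t=0$, and let $\ell_i(x):=(Bx)_i$. The perfect solutions are the points at which
\[
\prod_{i}\prod_{a\notin S_i}(\ell_i-a)
\]
is nonzero. To show that such a point exists, it is enough to find exponents $e_i\ge p-|S_i|$ such that $(x_1\cdots x_n)^{p-1}$ occurs in $\prod_i\ell_i^{e_i}$. This coefficient is a multiple of a large permanent, and we have no way to evaluate it modulo $p$.

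Instead, we start from exponents for which the coefficient is plainly nonzero, and move one unit at a time from one exponent to another. If we fix where the unit comes from, the possible new coefficients form a codeword. If we fix where it goes, they form a dual codeword, up to scalar factors. The MDS property therefore provides at least $m-n+1$ destinations and at least $n+1$ sources that keep the coefficient nonzero. These two numbers add up to more than $m$, and this lets us even out the exponents. To allow $t$ violations, we multiply the target monomial by $x_1^{tp}$ and count roots with multiplicity.

\subsection{Related Work}\label{sec:related}

\paragraph{Worst-case OPI.}
The closest work is that of Sun and Wootters~\cite{SW} and of Horinaga and Yamakawa~\cite{HY}, both of which treat arbitrary MDS codes. The latter bounds the Fourier sum with a Brascamp--Lieb inequality. For $\rho\sim1/2$ it gives perfect solutions when $R>0.7158$, and reports an improvement on~\cite{SW} for $0.7067<R<0.7494$. Both~\cite{HY} and Jo~\cite{Jo} give quantum algorithms that beat DQI on worst-case OPI.

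More is known for Reed--Solomon codes. In a second paper~\cite{SW2}, Sun and Wootters reach the ratio $\SCL_\rho(R)-\varepsilon$, and count the perfect solutions when $R>1/2$ or $\rho+R>1$. So the threshold $\rho+R>1$ is already known for these codes, with stronger conclusions than ours. Zhang, Wang and Kong~\cite{ZWK} settle the related problem of one-bit leakage resilience of Shamir's scheme at every positive rate. Both papers combine Fourier or higher-order Fourier analysis with recent list-decoding and list-recovery theorems specific to Reed--Solomon codes. Our argument needs none of these, and applies to every MDS code.

\paragraph{The polynomial method.}
Reducing a list constraint problem to one coefficient of a product of linear forms goes back to Alon and Tarsi~\cite{AT}; see also~\cite{Alon}. Our last step is a special case of the Combinatorial Nullstellensatz with multiplicities~\cite{BS,KR}, which we prove by the summation trick of Chevalley and Warning. Other Cauchy--Davenport theorems for linear maps appear in~\cite{HKK,KP}.

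Differentiation is a familiar way to exploit primality, as in the work of R\'edei~\cite{Redei} and Blokhuis~\cite{Blokhuis} in the plane. For $n=2$, the nonvanishing that we need is closely related to bounds on $F$-pure thresholds of line arrangements~\cite{CGS,HT}. The two linear relations behind Lemma~\ref{lem:exchange} are analogues of the contiguity relations for hypergeometric integrals~\cite{AK}. What we believe to be new is their use, together with the MDS property, in an exchange argument, and the resulting Theorem~\ref{thm:main}.

\subsection{Discussion and Open Problems}

Sun and Wootters~\cite[Section 1.4]{SW} ask whether asymptotically perfect solutions can be made exactly perfect. Corollary~\ref{cor:asym} says that they can for every MDS code when $\rho+R>1$. Some assumption on the field is needed, since in characteristic $2$ perfect solutions can fail to exist at density $1/2$ and any rate below $1$~\cite{HY}.

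Our proof gives neither an algorithm nor an asymptotic count of solutions, and it says nothing about leakage resilience. Also, at small rates $\rho+R$ is below the DQI guarantee. (The hypotheses of Theorem~\ref{thm:SW} fail there.) This leaves the following question.

\begin{question}
When $\rho+R<1$, what is the best satisfaction ratio that can be guaranteed for all MDS codes over prime fields?
\end{question}

\section{Preliminaries}

We use three standard facts about MDS matrices.

\begin{fact}\label{fact:mds}
Let $B\in\F_p^{m\times n}$ be an MDS generator matrix.
\begin{enumerate}
\item[(i)] If $z\ne0$, then $Bz$ has at least $m-n+1$ nonzero entries.
\item[(ii)] If $y\ne0$ and $B^\top y=0$, then $y$ has at least $n+1$ nonzero entries.
\item[(iii)] If $n\ge2$, then $p\ge m-n+1$.
\end{enumerate}
\end{fact}

\begin{proof}
Items (i) and (ii) hold because any $n$ rows are independent. For (iii), reduce modulo the span of $n-2$ rows. The other $m-n+2$ rows then span distinct lines in a plane, which has only $p+1$ lines through the origin.
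\end{proof}

For an integer $k\ge0$, the power sum $\sum_{a\in\F_p}a^k$ equals $-1$ if $k$ is a positive multiple of $p-1$, and $0$ otherwise. We write $[M]f$ for the coefficient of a monomial $M$ in a polynomial $f$, and $\one_i$ for the $i$th unit vector.

\section{Beyond the Semicircle Law}\label{sec:beyond}

In this section we prove Theorem~\ref{thm:main}. Regard $\ell_i:=(Bx)_i$ as a linear form in $\F_p[x_1,\dots,x_n]$. After an invertible linear change of variables, we may assume that $\ell_i=x_i$ for $i\le n$. Put
\[
d_i:=p-|S_i|\le p-1,\qquad M:=x_1^{tp}(x_1\cdots x_n)^{p-1},\qquad D:=\deg M=tp+n(p-1).
\]
In this notation, \eqref{eq:hyp} reads
\begin{equation}\label{eq:slack}
D-\sum_{i=1}^m d_i\ge m-n-1.
\end{equation}
For $e\in\mathbb{Z}_{\ge0}^m$ write $\ell^e:=\prod_i\ell_i^{e_i}$, and call $e$ \emph{good} if $[M]\ell^e\ne0$. The entries of a good vector sum to $D$. Good vectors exist, because $M$ is itself of the form $\ell^e$.

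\subsection{The Exchange Argument}

\begin{lemma}\label{lem:exchange}
Let $e$ be good.
\begin{enumerate}
\item[(i)] If $e_j\ge1$, then $e+\one_i-\one_j$ is good for at least $m-n+1$ indices $i$.
\item[(ii)] If $p\nmid e_i+1$, then $e+\one_i-\one_j$ is good for at least $n+1$ indices $j$.
\end{enumerate}
Both counts include the case $i=j$.
\end{lemma}

\begin{proof}
(i) Define $z\in\F_p^n$ by $z_r:=[M]\,x_r\ell^{e-\one_j}$. By linearity, $(Bz)_i=[M]\ell^{e+\one_i-\one_j}$. This is nonzero for $i=j$, so Fact~\ref{fact:mds}(i) applies.

(ii) Every exponent in $M$ is $-1$ modulo $p$, so $M$ has coefficient zero in every partial derivative of every polynomial. Let $f:=e+\one_i$ and $y_j:=f_j\cdot[M]\ell^{f-\one_j}$, with $y_j:=0$ if $f_j=0$. By the product rule,
\[
0=[M]\frac{\partial\ell^f}{\partial x_r}=\sum_{j=1}^mB_{jr}y_j\qquad(r=1,\dots,n).
\]
Thus $B^\top y=0$. Since $y_i=(e_i+1)[M]\ell^e\ne0$, Fact~\ref{fact:mds}(ii) applies.
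\end{proof}

\begin{lemma}\label{lem:balance}
There is a good vector $e$ with $e_i\ge d_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose a good $e$ that minimizes $\sum_iw_i^2$, where $w_i:=e_i-d_i$. For $i\neq j$, passing to $e+\one_i-\one_j$ changes this sum by $2(w_i-w_j+1)$. Hence
\begin{equation}\label{eq:min}
w_j\le w_i+1\quad\text{whenever $e+\one_i-\one_j$ is good.}
\end{equation}
Suppose that some $w_i$ is negative. Then $1\le e_i+1\le d_i\le p-1$, so Lemma~\ref{lem:exchange}(ii) and \eqref{eq:min} give at least $n+1$ indices $j$ with $w_j\le0$. So at most $m-n-1$ entries of $w$ are positive.

By \eqref{eq:slack} and $w_i<0$, the positive entries sum to at least $m-n$. Therefore some $w_j\ge2$, and in particular $e_j\ge1$. Now Lemma~\ref{lem:exchange}(i) and \eqref{eq:min} show that at least $m-n+1$ entries of $w$ are positive, a contradiction.
\end{proof}

\subsection{From a Coefficient to a Solution}

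\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $e$ from Lemma~\ref{lem:balance}, and define
\[
P:=\prod_{i=1}^m\Bigl(\ell_i^{\,e_i-d_i}\prod_{a\in\F_p\setminus S_i}(\ell_i-a)\Bigr),\qquad
Q(X):=\sum_{z\in\F_p^{n-1}}P(X,z).
\]
The polynomial $P$ has degree $D$, and its top homogeneous part is $\ell^e$. A monomial of $P$ contributes to $Q$ only if its exponents in $x_2,\dots,x_n$ are all positive multiples of $p-1$. Its exponent in $x_1$ is then at most $D-(n-1)(p-1)=(t+1)p-1$, with equality only for $M$. Since $[M]P=[M]\ell^e\ne0$, the polynomial $Q$ is nonzero and has degree $(t+1)p-1$.

Suppose that every point $(x_1,z)\in\F_p^n$ violates at least $t+1$ constraints. Then at least $t+1$ of the linear factors of $P$ vanish at $(x_1,z)$, so $(X-x_1)^{t+1}$ divides $P(X,z)$. Summing over $z$, we see that $(X-x_1)^{t+1}$ divides $Q$ for each $x_1\in\F_p$. So $Q$ has at least $(t+1)p$ roots counted with multiplicity, which is more than its degree.
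\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
If $R=1$, then $B$ is invertible and the claim is clear. Otherwise $p\to\infty$ by Fact~\ref{fact:mds}(iii), so $\sum_i(|S_i|-1)\ge(\rho-o(1))mp$. Hence \eqref{eq:hyp} holds with an integer $t\le(\max\{0,1-\rho-R\}+o(1))m$. If $\rho+R>1$ and $m$ is large, it holds with $t=0$.
\end{proof}

To prove Theorem~\ref{thm:SW}, it remains to check that each of its hypotheses implies
\begin{equation}\label{eq:goal}
\SCL_\rho(\alpha)\le\min\{1,\rho+R\},\qquad\text{where }\alpha:=\mu+\delta.
\end{equation}
Since $\SCL_\rho\le1$, there is nothing to check when $\rho+R\ge1$. Below we write $\kappa:=1-R$.

\subsection{The Balanced Case}

\begin{proof}[Proof of Theorem~\ref{thm:SW}(a) and (b)]
Suppose that $R<1/2$; we show that neither hypothesis can hold. In (b), the interval for $\lambda$ is empty. In (a), we have $F(\mu)\ge\kappa\log2$. Computing the entropy of the distribution $(\mu,\mu,\delta,\kappa-\delta)$ by grouping its terms in two ways gives
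\[
E(\mu,\delta)=R\log2+\kappa H(\delta/\kappa)-H(\alpha).
\]
Thus $E+F\ge\log2-H(\alpha)\ge0$. So in both cases $\rho+R\ge1$, and \eqref{eq:goal} holds.
\end{proof}

\subsection{The General Case}

From now on, assume that $\rho+R<1$, that is, $\rho<\kappa$. We need two calculus lemmas about the functions in the statement of Theorem~\ref{thm:SW}(c).

\begin{lemma}\label{lem:mono}
$E_\rho(\mu,\delta)$ is nondecreasing in $\delta$ on $[0,1-\rho-\mu]$.
\end{lemma}

\begin{proof}
By continuity, it suffices to differentiate at interior values of $\delta$. Let $\gamma$ be the maximizer in $E_\rho$, and put
\[
b:=\frac{R-\gamma}2,\qquad c:=\delta-\frac\gamma2,\qquad d:=\kappa-c,
\qquad\text{so that}\qquad \gamma+b+c=\alpha,\quad b+d=1-\alpha.
\]
Let $u:=\sqrt{\alpha/(1-\alpha)}$ and $v:=\sqrt{c/d}$. If $\beta>0$, the maximand is strictly concave in $\gamma$, with infinite slope at both ends of its domain. So $\gamma$ is an interior critical point that depends smoothly on $\delta$, and setting the derivative to zero gives $\gamma=\beta vb$. If $\beta=0$, then $\gamma=0$ and the same equation holds. In both cases $c,d>0$, and the envelope theorem gives
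\[
\frac{\partial E_\rho}{\partial\delta}=-H'(\alpha)+H'(c/\kappa)=2\log\frac uv.
\]
The inequality $y^2\le1+\beta y$ holds at $y=0$ and at $y=\sqrt{(1-\rho)/\rho}$. By convexity it holds at $y=u$, which lies between them. If $v>u$, we would therefore have
\[
\alpha=(1+\beta v)b+v^2d>u^2(b+d)=\alpha.
\]
So $v\le u$, and the derivative is nonnegative.
\end{proof}

\begin{lemma}\label{lem:square}
If $\delta\in[0,1-\rho-\mu]$ and $\alpha\ge R^2$, then $E_\rho(\mu,\delta)+F_\rho(\mu)\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mono}, we may lower $\delta$ to $\max\{0,R^2-\mu\}$.

\medskip\noindent\textbf{Case 1: $R\le1/2$.}
Here $\delta=0$, which forces $\gamma=0$. The last term of $F_\rho$ is nonnegative, so
\[
E_\rho+F_\rho\ge2\mu\log2-H(\mu)-(1-3\mu)\log\rho-\mu\log(1-\rho).
\]
Since $1-3\mu\ge\mu$, the right side is decreasing in $\rho$ on $(0,1/2]$. So it suffices to bound it for $\rho\ge1/2$. Then $\log2\ge-\log\rho$, and the right side is at least
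\[
-H(\mu)-(1-\mu)\log\rho-\mu\log(1-\rho).
\]
This is a relative entropy, hence nonnegative.

\medskip\noindent\textbf{Case 2: $R>1/2$.}
Here $\alpha=R^2$ and $\rho<\kappa<1/2$. Choosing $\gamma=2\delta=R(2R-1)$ gives
\[
E_\rho\ge\gamma\log\frac{\beta}{2R-1}-2R\kappa\log\kappa-H(R^2).
\]
Adding $F_\rho$ and using $\mu=\gamma/2+R\kappa$, we get
\[
E_\rho+F_\rho\ge\gamma\log\frac{(1-2\rho)\sinc\rho}{(1-\rho)(2R-1)}-\kappa\bigl(\kappa\log\rho+R\log(1-\rho)\bigr)-2R\kappa\log\kappa-H(R^2).
\]
The first two terms are both decreasing in $\rho$ on $(0,\kappa]$. Substituting $\rho=\kappa$ and simplifying,
\begin{equation}\label{eq:final}
E_\rho+F_\rho\ge R(1-2\kappa)\log\sinc\kappa+R^2\log R+(1-R^2)\log(1+R).
\end{equation}
By Euler's product for the sine,
\[
-\log\sinc\kappa=-\sum_{j\ge1}\log\Bigl(1-\frac{\kappa^2}{j^2}\Bigr)\le\sum_{j\ge1}\frac{\kappa^2}{j^2-1/4}=2\kappa^2.
\]
As $\kappa(1-2\kappa)\le1/8$, the first term of \eqref{eq:final} is at least $-R\kappa/4$. For the other two terms, use $\log R\ge-(1-R^2)/(2R)$ and $\log(1+R)\ge2R/3$, both valid for $0<R\le1$. These show that their sum is at least $R(1-R^2)/6\ge R\kappa/4$. So the right side of \eqref{eq:final} is nonnegative.
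\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}(c)]
As noted above, we may assume that $\rho+R<1$. By Lemma~\ref{lem:square}, the hypothesis $E_\rho+F_\rho<0$ forces $\alpha<R^2$. By Cauchy--Schwarz and the identity $(1-2\rho)^2+4\rho(1-\rho)=1$,
\[
\SCL_\rho(\alpha)=\rho+\sqrt\alpha\Bigl((1-2\rho)\sqrt\alpha+2\sqrt{\rho(1-\rho)}\sqrt{1-\alpha}\Bigr)\le\rho+\sqrt\alpha<\rho+R.
\]
This is \eqref{eq:goal}, and Corollary~\ref{cor:asym} completes the proof.
\end{proof}

\begin{thebibliography}{JSW+25}
\small

\bibitem[Alo99]{Alon}
N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.} 8 (1999), 7--29.

\bibitem[AT89]{AT}
N.~Alon and M.~Tarsi. A nowhere-zero point in linear mappings. \emph{Combinatorica} 9 (1989), 393--395.

\bibitem[AK11]{AK}
K.~Aomoto and M.~Kita. \emph{Theory of Hypergeometric Functions}. Springer, 2011.

\bibitem[BS09]{BS}
S.~Ball and O.~Serra. Punctured combinatorial Nullstellens\"atze. \emph{Combinatorica} 29 (2009), 511--522.

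\bibitem[Blo94]{Blokhuis}
A.~Blokhuis. On the size of a blocking set in $PG(2,p)$. \emph{Combinatorica} 14 (1994), 111--114.

\bibitem[CGS14]{CGS}
P.~Cascini, Y.~Gongyo and K.~Schwede. Uniform bounds for strongly $F$-regular surfaces. arXiv:1402.0027, 2014.

\bibitem[HKK15]{HKK}
S.~Herdade, J.~Kim and S.~Kopparty. A Cauchy--Davenport theorem for linear maps. arXiv:1508.02100, 2015.

\bibitem[HT17]{HT}
D.~J. Hern\'andez and P.~Teixeira. $F$-threshold functions: syzygy gap fractals and the two-variable homogeneous case. \emph{J. Symbolic Comput.} 80 (2017).

\bibitem[HY26]{HY}
S.~Horinaga and T.~Yamakawa. Worst-case quantum algorithm for optimal polynomial intersection beyond decoded quantum interferometry. arXiv:2607.14650, 2026.

\bibitem[Jo26]{Jo}
S.~Jo. Efficient exact quantum sampling from the Sun--Wootters distribution for optimal polynomial intersection. arXiv:2607.16541, 2026.

\bibitem[JSW+25]{dqi}
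S.~P. Jordan, N.~Shutty, M.~Wootters, et al. Optimization by decoded quantum interferometry. \emph{Nature} 646 (2025).

\bibitem[KP16]{KP}
J.~Kim and A.~Potukuchi. Cauchy--Davenport theorem for linear maps: simplification and extension. arXiv:1612.09217, 2016.

\bibitem[KR12]{KR}
G.~K\'os and L.~R\'onyai. Alon's Nullstellensatz for multisets. \emph{Combinatorica} 32 (2012), 589--605.

\bibitem[R\'ed73]{Redei}
L.~R\'edei. \emph{Lacunary Polynomials over Finite Fields}. North-Holland, 1973.

\bibitem[SW26a]{SW}
Y.~Sun and M.~Wootters. On worst-case optimal polynomial intersection. arXiv:2604.09533, 2026. Numbering refers to the revised version.

\bibitem[SW26b]{SW2}
Y.~Sun and M.~Wootters. Improved local leakage resilience of Shamir secret sharing and worst-case optimal polynomial intersection. arXiv:2610.12357, 2026.

\bibitem[ZWK26]{ZWK}
C.~Zhang, X.~Wang and X.~Kong. Shamir's secret sharing is locally leakage resilient at any positive reconstruction rate. arXiv:2612.37095, 2026.

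\end{thebibliography}
\end{document}
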